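\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Random attractors and the sharp uniqueness threshold for superlinear stochastic reaction-diffusion equations}
\author{Claude}
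\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar reaction-diffusion equations on a bounded domain in $\R^N$ with random time-dependent diffusion, $L^2$-valued additive noise and a dissipative, possibly non-monotone drift of polynomial order $\rho$. Blessing, Seitz, Sonner and Tang constructed a random attractor for $\rho<N/(N-2)$. We show that the set of all solutions has a random attractor, with the same spatial regularity, for every $\rho>1$. For $\rho\le (N+2)/(N-2)$, the endpoint included, solutions are unique path by path and form a continuous random dynamical system, and the attractor has finite fractal dimension. This exponent is optimal: beyond it the noise can destroy uniqueness, even for the Laplacian and zero initial datum. For one-sided Lipschitz drifts no restriction on $\rho$ is needed.
\end{abstract}

\tableofcontents

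\section{Introduction}

This paper concerns the well-posedness and the long-time dynamics of stochastic reaction-diffusion equations of the form
\begin{equation}\label{eq}
\begin{cases}
\mathrm du=\big[\nabla\cdot(\mathcal E(\theta_t\omega,x)\nabla u)+F(u)+f\big]\dd t+\mathrm dW_t&\text{in }D,\\
u|_{\partial D}=0,\qquad u(0)=u_0.
\end{cases}
\end{equation}
Here $D\subset\R^N$ is bounded and open, $W$ is an $L^2(D)$-valued Brownian motion, $\mathcal E$ is a random uniformly elliptic matrix, and $F$ is a locally Lipschitz, dissipative function of polynomial order $\rho>1$.

When the generator is random, the stochastic convolution is not an It\^o integral. Pronk and Veraar \cite{PV} introduced pathwise mild solutions to deal with this, and Kuehn, Neam\c tu and Sonner \cite{KNS} used them to construct finite-dimensional random attractors for globally Lipschitz drifts. The work closest to ours is that of Blessing, Seitz, Sonner and Tang \cite{BSST}. For regular coefficients they prove that \eqref{eq} generates a random dynamical system with a random attractor in a fractional power space $X_\alpha\hookrightarrow L^{2\rho}(D)$, $\alpha<1/2$. For $N\ge3$ they require $\rho<N/(N-2)$, which excludes cubic drifts in three dimensions.

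Under monotonicity or local monotonicity conditions, random attractors are obtained by variational methods in \cite{GLR,Gess,GLS}. In particular, Gess \cite{Gess} allows random monotone drifts and general trace-class noise, and constructs attractors in the underlying Hilbert space. Finite-dimensional attractors for more regular noise are found in \cite{SZ}, and multivalued random dynamical systems are studied in \cite{CLV}. For adapted coefficients, well-posedness without monotonicity is known in the critical variational setting \cite{AV}, where the growth is limited by the scaling of the Hilbert state space. A local theory for noises that leave the solution H\"older continuous is developed in \cite{AGV}. With $L^2$-valued noise, solutions need not be bounded.

\medskip
We determine what happens for all exponents $\rho>1$. The matrix $\mathcal E$ is only assumed to be bounded, measurable and elliptic, and $f\in H^{-1}(D)$. The regularity assumptions of \cite{BSST} are needed only for statements involving $X_\alpha$.
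\begin{itemize}
\item For \emph{every} $\rho>1$, the solutions of \eqref{eq} have a random attractor. It is compact in $X_\alpha$ for each $\alpha<1/2$ and attracts the whole of $L^2(D)$ in that norm (Theorem~\ref{thm:attr}).
\item Suppose that
\begin{equation}\label{S}\tag{\textbf S}
(N-2)\rho\le N+2 .
\end{equation}
Then solutions are unique on an explicit invariant phase space containing $L^{\rho+1}(D)$. They form a continuous random dynamical system, and the attractor has finite fractal dimension (Theorem~\ref{thm:rds}). If \eqref{S} is strict, one can take the phase space $X_\alpha$ for any $\frac{N(\rho-1)}{4(\rho+1)}\le\alpha<\frac12$. If $F$ is one-sided Lipschitz, the conclusions hold for all $\rho>1$ and $0\le\alpha<\frac12$.
\item Whenever \eqref{S} fails, there are an admissible drift and a noise for which \eqref{eq}, with $\mathcal E=\mathrm{Id}$ and $f=u_0=0$, has two different adapted solutions (Theorem~\ref{thm:non}).
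\end{itemize}
Thus \eqref{S} is the exact range in which growth and dissipativity imply uniqueness. In our example the equation without noise has only the zero solution. This distinguishes it from \cite{Luongo}, where a deterministic non-uniqueness mechanism is shown to survive additive noise.

Instead of one stationary Ornstein-Uhlenbeck process, we subtract a separate process on each dyadic time interval. The use of a nonlinear such process is due to Gess \cite{Gess}; for pathwise weak solutions with rough coefficients, compare \cite{AP}. Superlinear damping makes large values of $u$ depend only on the recent noise, a principle familiar from \cite{MW}. At the endpoint of \eqref{S}, the resulting bounds do not close a Gronwall argument. There we expand the difference of two solutions into a series in which each dyadic interval occurs at most once, and sum it by Gaussian concentration. The arguments use truncation and positivity, so they do not cover the higher-order operators of \cite[Section 4.3]{BSST}.

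Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:ou} contains the probabilistic estimates. In Section~\ref{sec:main} we prove global existence, construct the attractor, establish uniqueness and finite dimension, and give the counterexample.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(D)$, and set $q=\rho+1$ and $q'=q/\rho$. The constants $c,C>0$ may change from line to line.

\subsection{Random dynamical systems}

Let $\Omega=C_0(\R;L^2)$ carry its Borel $\sigma$-algebra and the law $\mathbb P$ of a two-sided Brownian motion $W_t(\omega)=\omega(t)$ with trace-class covariance $Q$. The noise intensity is included in $Q$. The shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ preserve $\mathbb P$, and $\theta_1$ is ergodic.

A \emph{continuous random dynamical system} (RDS) on a metric space is a jointly measurable map $\phi(t,\omega,x)$, continuous in $x$, such that
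\[
\phi(0,\omega,x)=x,\qquad \phi(t+s,\omega,x)=\phi(t,\theta_s\omega,\phi(s,\omega,x)).
\]
A random set with radius $R$ is \emph{tempered} if $\log^+R(\theta_t\omega)=o(|t|)$. By the Borel-Cantelli lemma this holds a.s.\ when $\sup_{0\le t\le1}R(\theta_t\omega)$ has an integrable majorant. A \emph{random attractor} is an invariant compact random set that pullback attracts all tempered sets.

If a shift-invariant property holds on a Borel set $\Omega_1$ of full measure, then it holds on the invariant Borel set $\{\omega:\theta_t\omega\in\Omega_1\text{ for a.e. }t\}$, which also has full measure. We may therefore discard null sets when proving such properties. The theorems refer to the resulting invariant set.

\subsection{Weak and pathwise mild solutions}

Throughout, $\rho>1$, $f\in H^{-1}(D)$, and the following hold.
\begin{itemize}
\item[(\textbf E)] $\mathcal E:\Omega\times D\to\R^{N\times N}$ is measurable and bounded, and $\xi\cdot\mathcal E\xi\ge c|\xi|^2$.
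\item[(\textbf{F1})] $|F(u)-F(v)|\le C_F(1+|u|^{\rho-1}+|v|^{\rho-1})|u-v|$ for $u,v\in\R$.
\item[(\textbf{F2})] $F(u)u\le-C_0|u|^{\rho+1}+C_1$ for $u\in\R$, where $C_0>0$.
\end{itemize}
These are the growth and dissipativity conditions of \cite{BSST}, with no upper bound on $\rho$. (There the growth condition is stated for $N\ge2$; we impose it also for $N=1$.) The next condition is assumed only where we say so.
\begin{itemize}
\item[(\textbf{F3})] For some $l\ge0$, the function $F(u)-lu$ is non-increasing.
\end{itemize}

Put $A(t)=\nabla\cdot\mathcal E(\theta_t\omega,\cdot)\nabla$. On a time interval $J$ let $\cV=L^2(J;H^1_0)\cap L^q(J\times D)$, so that $\cV'=L^2(J;H^{-1})+L^{q'}(J\times D)$.

\begin{definition}
Fix $\omega$. A \emph{solution} on $J=[s,T]$ is a function $u\in C(J;L^2)\cap\cV$ such that
\[
u(t)=u(s)+\int_s^t(Au+F(u)+f)\dd r+W_t-W_s\quad\text{in }H^{-1}+L^{q'},\qquad t\in J.
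\]
On other intervals we require this on each compact subinterval. Solutions on $\R$ are called \emph{entire}.
\end{definition}

Solutions can be concatenated, and $u(t+\cdot)$ is a solution for $\theta_t\omega$. We use the following standard consequence of Steklov averaging. If $z\in C(J;L^2)\cap L^2(J;H^1)\cap L^q(J\times D)$, $z_+\in\cV$ and $\partial_tz\le g$ in distributions with $g\in\cV'$, then
\begin{equation}\label{chain}
\|z_+(t)\|_2^2\le\|z_+(s)\|_2^2+2\int_s^t\langle g,z_+\rangle\dd r .
\end{equation}

The evolution family $U(t,s)$ of $A$ is positivity preserving and contractive on each $L^p$. It satisfies Nash's estimate (see \cite{Daners}), with a deterministic constant:
\begin{equation}\label{nash}
\|U(t,s)\|_{L^{p_1}\to L^{p_2}}\le C(t-s)^{-\frac N2(\frac1{p_1}-\frac1{p_2})},\qquad1\le p_1\le p_2\le\infty .
\end{equation}
We write $G_sg(t)=\int_s^tU(t,r)g(r)\dd r$, and extend $U$ and $G_s$ to non-negative measurable functions by monotone convergence. If $w\in\cV$ and $\partial_tw=Aw+g$ with $g\in L^{q'}(J\times D)$, then testing with $U(t,\cdot)^*\varphi$, $\varphi\in L^\infty$, gives Duhamel's formula $w=U(\cdot,s)w(s)+G_sg$.

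\begin{definition}
A separable Banach space $\cX\hookrightarrow L^2$ is \emph{admissible} if there are deterministic constants $C$ and $\beta<1/2$ with $\|U(t,s)\|_{L^2\to\cX}\le C(t-s)^{-\beta}$ for $0<t-s\le1$.
\end{definition}

By \eqref{nash}, $L^p$ is admissible if $2\le p<\infty$ and $(N-2)p<2N$.

\begin{remark}\label{rem:mild}
In the setting of \cite{BSST}, the domain is smooth and $A$ satisfies the Kato-Tanabe conditions. The smoothing estimates in \cite[Section 2.2]{BSST} then show that $X_\alpha=[L^2,H^2\cap H_0^1]_\alpha$ is admissible for $0\le\alpha<1/2$. It embeds into $L^q$ if $\alpha\ge\frac{N(\rho-1)}{4(\rho+1)}$. Testing the equation for $r\mapsto u(r)+W_t-W_r$ with $U(t,r)^*\varphi$ gives
\[
u(t)=U(t,0)(u_0+W_t)+G_0(F(u)+f)(t)-\int_0^tU(t,r)A(r)(W_t-W_r)\dd r,
\]
so our solutions are pathwise mild. Conversely, let $u\in C([0,T];X_\alpha)$ be pathwise mild, with $X_\alpha\hookrightarrow L^q$. Then $F(u)+f\in L^2(0,T;H^{-1})$. The weak solution of the linear equation with this forcing is given by the same formula, and so equals $u$.
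\end{remark}

\section{Local Ornstein-Uhlenbeck-type processes}\label{sec:ou}

A \emph{dyadic interval} is a set $I=[m\tau,(m+1)\tau)$ with $m\in\mathbb Z$ and $\tau=|I|\in\{1,\frac12,\frac14,\dots\}$. We put
\[
I^*=[(m-1)\tau,(m+1)\tau],\qquad k_\tau=\tau^{-1/(\rho-1)} .
\]
The letter $\tau$, with or without an index, always denotes a dyadic length.

\subsection{Moment estimates}

On an interval $J$ with dyadic rational endpoints, let $Y$ be the variational solution \cite{Pardoux} of
\begin{equation}\label{Y}
\mathrm dY=(\Delta Y-|Y|^{\rho-1}Y)\dd t+\mathrm dW,\qquad Y(\min J)=0,
\end{equation}
with Dirichlet boundary conditions. It belongs a.s.\ to $C(J;L^2)\cap\cV$. Set
\[
\cN(Y)=\sup_J\|Y\|_2^2+\int_J(\|\nabla Y\|_2^2+\|Y\|_q^q)\dd t .
\]
It\^o's formula for $\|Y\|_2^2$ and the Burkholder-Davis-Gundy inequality give $\|\cN(Y)\|_{L^p(\Omega)}\le C_p|J|$ for every $p<\infty$. We write $Y_I$ for this process when $J=I^*$. Summing $p$-th moments with $p\gamma>1$ shows that, for every $\gamma>0$ and $T<\infty$,
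\begin{equation}\label{Rgamma}
1+\sup_{I\subset[-T,T]}|I|^{\gamma-1}\cN(Y_I)\quad\text{has moments of all orders.}
\end{equation}

For the rest of this section assume \eqref{S}, so that $H_0^1\hookrightarrow L^q$. Let $(\lambda_i,e_i)$ be the Dirichlet eigenpairs of $-\Delta$, and put
\[
Q_i=\langle Qe_i,e_i\rangle,\qquad B_\tau=\min(-\Delta,1/\tau)^{1/2},\qquad\eta(\tau)^2=\sum_iQ_i\min(1,\lambda_i\tau).
\]
Since $Q$ has finite trace, $\eta(\tau)\downarrow0$ as $\tau\downarrow0$. For $|I|=\tau$ define
\[
Z_I(t)=\int_{\min I^*}^te^{(t-r)\Delta}\dd W_r,\qquad
\zeta_I=\Big(\frac1\tau\int_{I^*}\|\nabla Z_I\|_2^q\dd t\Big)^{1/q}+\sup_{I^*}\|B_\tau Z_I\|_2 .
\]
Averages of the $\zeta_I$ concentrate like those of independent variables, even if the intervals are nested.

\begin{lemma}\label{lem:gauss}
Let $\mathcal S$ be a set of $n$ distinct dyadic intervals of length at most $\tau_0$. Then
\begin{equation}\label{conc}
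\Big\|\frac1n\sum_{I\in\mathcal S}\zeta_I\Big\|_{L^{pn}(\Omega)}\le C\sqrt p\,\eta(\tau_0),\qquad p\ge1 .
\end{equation}
Moreover, almost surely, $\sum_{I\ni t,\,|I|\ge2^{-n}}\zeta_I=o(n)$ for every $t\in\R$.
\end{lemma}

\begin{proof}
We have $\E\|\nabla Z_I(t)\|_2^2\le2\eta(\tau)^2$ on $I^*$. It\^o's formula and the Burkholder-Davis-Gundy inequality give $\E\sup_{I^*}\|B_\tau Z_I\|_2^2\le C\tau\operatorname{tr}(B_\tau QB_\tau)=C\eta(\tau)^2$. Since Gaussian moments are equivalent, $\E\zeta_I\le C\eta(\tau)$.

The sum $X=\sum_{I\in\mathcal S}\zeta_I$ is a continuous seminorm of a Gaussian vector. Gaussian concentration \cite{Bog} gives $\|X-\E X\|_{L^m(\Omega)}\le C\sqrt m\,\sigma$. Here $\sigma$ is the supremum of the values $X(g)$ obtained by replacing $\mathrm dW$ with $Q^{1/2}g\dd t$, where $\|g\|_{L^2(\R;L^2)}\le1$.

Put $\gamma(t)=\|g(t)\|_2$, so that $|\langle Q^{1/2}g,e_i\rangle|\le Q_i^{1/2}\gamma$. Define $r\in(1,2)$ by $1/r=1/2+1/q$. Young's convolution inequality gives
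\[
\lambda_i\big\|(e^{-\lambda_i\cdot}\one_{[0,2\tau]})*(\gamma\one_{I^*})\big\|_{L^q(\R)}^2\le2\min(1,\lambda_i\tau)\|\gamma\|_{L^r(I^*)}^2 .
\]
By Minkowski's inequality,
\[
\zeta_I(g)\le C\eta(\tau)\big(\tau^{-1/q}\|\gamma\|_{L^r(I^*)}+\tau^{-1/2}\|\gamma\|_{L^1(I^*)}\big)
\le C\eta(\tau_0)|I|^{-1/2}\int_I(\mathcal M\gamma^r)^{1/r}\dd t,
\]
where $\mathcal M$ is the Hardy-Littlewood maximal operator. As $r<2$, the function $(\mathcal M\gamma^r)^{1/r}$ has $L^2(\R)$-norm at most $C$. The intervals of $\mathcal S$ containing a given point have distinct dyadic lengths. Hence
\[
\Big(\sum_{I\in\mathcal S}|I|^{-1/2}\one_I\Big)^2\le C\sum_{I\in\mathcal S}|I|^{-1}\one_I ,
\]
and the Cauchy-Schwarz inequality yields $\sigma\le C\eta(\tau_0)\sqrt n$. Taking $m=pn$ proves \eqref{conc}.

A fixed interval of length $\tau_0$ contains $2^n$ nested chains of intervals of lengths $\tau_0/2,\dots,\tau_0/2^n$. By \eqref{conc} with $p=1$, the average of $\zeta_I$ over one chain exceeds $3C\eta(\tau_0)$ with probability at most $3^{-n}$. The last assertion follows from the Borel-Cantelli lemma on letting $\tau_0\to0$.
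\end{proof}

\subsection{A perturbation series with critical potentials}

Put
\[
\nu=\frac{2(\rho+1)}{\rho-1}>2,\qquad\kappa=\frac{\min(1,\nu-2)}4,\qquad[\varphi]_s=\sup_{0<d\le1}d^{1/2}\|U(s+d,s)\varphi\|_2 .
\]
Condition \eqref{S} says that $\nu\ge N$. Thus \eqref{nash} holds with $\nu$ in place of $N$ when $t-s\le1$. In particular, $[\varphi]_s\le C\|\varphi\|_{q'}$.

\begin{proposition}\label{prop:series}
Given $p,L\ge1$, there is $\eps\in(0,1]$ with the following property. If $\eta(\tau_0)\le\eps$, then there is a measurable random field $\Gamma(t,s)\ge1$, $0<t-s\le1$, with
\begin{equation}\label{Gamma}
\|\Gamma(t,s)\|_{L^p(\Omega)}\le C(t-s)^{-3/4},
\end{equation}
for which the following holds pathwise. Let $\Lambda\ge0$, $B\ge1$ and
\[
V=\Lambda+\sum_{|I|\le\tau_0}V_I,\qquad V_I=L|I|^{-1}\one_{S_I}.
\]
Suppose that all time sections of the measurable set $S_I\subset I\times D$ have measure at most $L|I|^{\nu/2}(x_I^2+x_I^q)$, where $x_I=\eps+\zeta_I+y_I$ and the numbers $y_I\ge0$ satisfy
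\begin{equation}\label{ycond}
\prod_{\tau\le|I|\le\tau_0}(1+y_I/\eps)^{q+1}\le B\tau^{-\kappa/2}\qquad\text{for all }\tau\le\tau_0 .
\end{equation}
Then, for $\varphi\in L^{q'}$ and $h=|U(\cdot,s)\varphi|$,
\begin{equation}\label{series}
\Big\|\sum_{n\ge0}(G_sV)^nh(t)\Big\|_2\le C_\Lambda B\,\Gamma(t,s)[\varphi]_s .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: removing repetitions.} Expanding $V$ turns the series into a sum of non-negative time-ordered integrals. They are indexed by words in the letters $\Lambda$ and $V_I$, which we read in order of increasing time. Summing over the initial run of letters $\Lambda$ replaces $h$ by
\[
\tilde h(t)=h(t)+\Lambda\int_s^te^{\Lambda(t-r)}U(t,r)h(r)\dd r .
\]
Since $h(r)\le U(r,\frac{s+r}2)h(\frac{s+r}2)$, there is a function $g\ge0$ such that
\[
\tilde h(t)\le U(t,\tfrac{s+t}2)g(t),\qquad\|g(t)\|_2\le C_\Lambda(t-s)^{-1/2}[\varphi]_s .
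\]
In the rest of a word, keep the first occurrence of each $V_I$, and bound its later occurrences by $L|I|^{-1}\one_I$. These bounds and the remaining letters $\Lambda$ do not depend on $x$, so they commute with $U$. If the first occurrences are $V_{I_1}(t_1),\dots,V_{I_n}(t_n)$, summing over all other insertions gives a factor at most
\[
\exp\int_s^t\Big(\Lambda+L\sum_{i=1}^n|I_i|^{-1}\one_{I_i}\Big)\dd r\le e^{\Lambda+Ln}.
\]
The series is therefore bounded by $\tilde h(t)$ plus
\begin{equation}\label{avoid}
\sum_{n\ge1}e^{\Lambda+Ln}\sum_{\substack{I_1,\dots,I_n\\\text{distinct}}}\ \int_{s<t_1<\dots<t_n<t}
U(t,t_n)V_{I_n}(t_n)\cdots U(t_2,t_1)V_{I_1}(t_1)\tilde h(t_1)\dd t_1\cdots\mathrm dt_n .
\end{equation}

\emph{Step 2: one term.} Let $\chi(x)=\min(x,1/x)^\kappa$ and $\mu(x)=x^{2/\nu}(1+x)^q$. If $S\subset D$ has measure at most $m\tau^{\nu/2}$ and $d\le1$, the operators $\one_SU(r+d,r)$ and $U(r+d,r)\one_S$ on $L^2$ have norm at most
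\[
C\min\{1,(m^{2/\nu}\tau/d)^{\nu/4}\}\le C(m^{2/\nu}\tau/d)^{1/2\pm\kappa},
\]
for either sign. For $m=L(x^2+x^q)$ we obtain the bound $C\mu(x)^{1/2}(\tau/d)^{1/2}\chi(\tau/d)$.

Write $\tau_i=|I_i|$, and let $d_0=t_1-s,\ d_1=t_2-t_1,\dots,\ d_n=t-t_n$. Cut each evolution operator in \eqref{avoid} at the midpoint of its time interval. The block around $t_i$ satisfies
\[
\big\|U(t_i+\tfrac{d_i}2,t_i)V_{I_i}(t_i)U(t_i,t_i-\tfrac{d_{i-1}}2)\big\|_{L^2\to L^2}
\le C\mu(x_{I_i})\frac{\chi(\tau_i/d_{i-1})\chi(\tau_i/d_i)}{(d_{i-1}d_i)^{1/2}} .
\]
Also $\mu(x_I)\le\mu(\eps+\zeta_I)(1+y_I/\eps)^{q+1}$. Since the $I_i$ are distinct, \eqref{ycond} applies. Hence the integrand in \eqref{avoid} has $L^2$-norm at most $C_\Lambda B[\varphi]_s\,C^nK_n\prod_i\mu(\eps+\zeta_{I_i})$, where
\[
K_n=(\min_i\tau_i)^{-\kappa/2}\,\frac{d_n^{1/2}}{d_0\cdots d_n}\,\Pi,\qquad\Pi=\prod_{i=1}^n\chi(\tau_i/d_{i-1})\chi(\tau_i/d_i).
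\]
So \eqref{series} holds with
\[
\Gamma(t,s)=(t-s)^{-1/2}+\sum_{n\ge1}C^n\sum_{\tau_1,\dots,\tau_n\le\tau_0}\int K_n\one_{\{I_i\text{ distinct}\}}\prod_{i=1}^n\mu(\eps+\zeta_{I_i})\dd t_1\cdots\mathrm dt_n .
\]
Here the integral is over the same simplex, and $I_i$ is the dyadic interval of length $\tau_i$ containing $t_i$. The constant $C$ depends on $L$, but not on $\eps,\tau_0,\Lambda$ or $B$.

\emph{Step 3: summation.} The function $\log\mu$ is concave. Thus Jensen's inequality and \eqref{conc} give, for distinct intervals,
\[
\Big\|\prod_i\mu(\eps+\zeta_{I_i})\Big\|_{L^p(\Omega)}\le\Big\|\mu\Big(\eps+\frac1n\sum_i\zeta_{I_i}\Big)^n\Big\|_{L^p(\Omega)}\le(C_p\eps^{2/\nu})^n .
\]
Consider the part of the simplex where $d_j$ is the largest gap. Since $\chi(x)\chi(y)\le\chi(xy)$ and $\chi(x)=\chi(1/x)$, we have $\Pi\le(\min_i\tau_i/d_j)^\kappa$. Consequently,
\[
K_n\le d_j^{-(1+\kappa)/2}\,\Pi^{1/2}\prod_{i\ne j}d_i^{-1}.
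\]
As $\frac{t-s}{n+1}\le d_j\le t-s$, we may replace $d_j$ by $t-s$ on the right at the cost of a factor $n+1$. Take the other gaps as independent variables. Integrate or sum the variables of the chain $d_0,\tau_1,d_1,\dots,\tau_n,d_n$, starting at its two ends and moving towards $d_j$. Each step costs a constant, because
\[
\int_0^\infty\chi(\tau/r)^{1/2}\frac{\mathrm dr}r\le C,\qquad\sum_\tau\chi(\tau/d)^{1/2}\le C .
\]
The $n$-th term of $\Gamma$ therefore has $L^p(\Omega)$-norm at most $(n+1)^2(C_p\eps^{2/\nu})^n(t-s)^{-3/4}$. For small $\eps$ this gives \eqref{Gamma}.
\end{proof}

\section{Random attractors for the reaction-diffusion equation}\label{sec:main}

\subsection{Global existence and regularity}

In this subsection and the next, $\rho>1$ is arbitrary.

\begin{lemma}\label{lem:energy}
Every $u_0\in L^2$ is the initial value of a solution on $[t_0,\infty)$. If $t_0<t_1<T$ and $Y$ solves \eqref{Y} on an interval containing $[t_0,T]$, then all solutions on $[t_0,\infty)$ satisfy
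\begin{equation}\label{universal}
\sup_{[t_1,T]}\|u\|_2^2+\int_{t_1}^T(\|\nabla u\|_2^2+\|u\|_q^q)\dd t\le C_{t_0,t_1,T}(1+\cN(Y)).
\end{equation}
Every sequence of such solutions has a subsequence that converges in $L^2$, locally uniformly on $(t_0,\infty)$, to a solution. If the initial values converge to $u_0$ in $L^2$, the limit is a solution on $[t_0,\infty)$ starting at $u_0$.
\end{lemma}

\begin{proof}
The function $v=u-Y$ has to solve
\begin{equation}\label{v}
\partial_tv=Av+(A-\Delta)Y+F(v+Y)+|Y|^{\rho-1}Y+f .
\end{equation}
Testing with $v$ and using Young's inequality gives
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\|v\|_2^2+c\|\nabla v\|_2^2+c\|v\|_q^q\le g:=C(1+\|\nabla Y\|_2^2+\|Y\|_q^q).
\end{equation}
The usual Galerkin and compactness argument, as in \cite{CV}, gives existence on bounded intervals, and we concatenate. The function $y=\|v\|_2^2-\int_{t_0}^tg$ satisfies $y'\le-cy_+^{q/2}$. Hence $y(t)\le C(t-t_0)^{-2/(\rho-1)}$, and \eqref{universal} follows.

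For a sequence of solutions, $v_n$ and $\partial_tv_n$ are thus locally bounded in $\cV$ and $\cV'$. By the Aubin-Lions lemma, a subsequence converges to a solution $v$ of \eqref{v}. We may assume that $v_n(r)\to v(r)$ in $L^2$ for a.e.\ $r$, and that $v_n(s_n)\rightharpoonup v(t)$ whenever $s_n\to t>t_0$. By \eqref{energy},
\[
\limsup_n\|v_n(s_n)\|_2^2\le\|v(r)\|_2^2+\int_r^tg\qquad\text{for a.e. }r\in(t_0,t).
\]
Letting $r\uparrow t$ shows that $v_n(s_n)\to v(t)$ strongly. If the initial values converge, the bounds and the weak convergence hold up to $t_0$.
\end{proof}

This proof uses only the continuity of $F$, the bound $|F(u)|\le C(1+|u|^\rho)$ and (\textbf{F2}). The compactness statement also allows drifts $F_n$ that satisfy these bounds uniformly and converge locally uniformly to $F$.

The next lemma shows that the part of $u$ above the level $k_{|I|}$ is controlled by the noise on $I^*$ alone.

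\begin{lemma}\label{lem:level}
There are deterministic constants $K_0\ge2$ and $C$, and for each $\eps>0$ a deterministic length $\tau(\eps)$, such that the following holds. Let $u$ be a solution on $[t_0,\infty)$, let $|I|=\tau\le\tau(\eps)$, and suppose that $I'=I\cap[t_0,\infty)$ is non-empty. Let $Y=Y_I$; under \eqref{S} we also allow $Y=Z_I$. Then $z=(|u-Y|-K_0k_\tau)_+$ satisfies
\[
\sup_{I'}\|z\|_2^2+\int_{I'}\|z\|_q^q\dd t\le C\Big(\eps^2\tau+\int_{I^*}(\|\nabla Y\|_2^2+\|Y\|_q^q)\dd t+\iota\Big),
\]
where $\iota=0$ if $t_0\le\min I^*$, and $\iota=\|z(t_0)\|_2^2$ otherwise.
\end{lemma}

\begin{proof}
The function $v=u-Y$ solves \eqref{v}, without the term $|Y|^{\rho-1}Y$ if $Y=Z_I$. There is $c_*>0$ such that
\[
F(v+y)+|y|^\rho\le-c_*v^\rho+C_*(1+|y|^\rho)\qquad\text{for }v\ge0,\ y\in\R .
\]
This follows from (\textbf{F2}) if $v\ge2+2|y|$, and from (\textbf{F1}) otherwise. Write $f=f_1+f_2$ with $\|f_1\|_{H^{-1}}\le\eps$ and $f_2\in L^\infty$. Choose $\tau(\eps)$ so that $\frac12c_*k_\tau^\rho\ge C_*+\|f_2\|_\infty$ for $\tau\le\tau(\eps)$.

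Put $b(t)=K_0(t-\min I^*)^{-1/(\rho-1)}$ if $t_0\le\min I^*$, and $b=K_0k_\tau$ otherwise. For large $K_0$ we have $b\ge k_\tau$ and $-b'\le\frac12c_*b^\rho$ on $I^*$. Also $b\le K_0k_\tau$ on $I$. Let $\tilde z=(v-b)_+$. Where $\tilde z>0$ we have $v^\rho\ge b^\rho+\tilde z^\rho$, and hence
\[
F(v+Y)+|Y|^\rho+f_2-b'\le-c_*\tilde z^\rho+C_*|Y|^\rho .
\]
Now \eqref{chain} and Young's inequality give, in integrated form,
\[
\frac{\mathrm d}{\mathrm dt}\|\tilde z\|_2^2+c_*\|\tilde z\|_q^q\le C(\eps^2+\|\nabla Y\|_2^2+\|Y\|_q^q).
\]
In the first case $\|\tilde z(t)\|_2\to0$ as $t\downarrow\min I^*$, since $v$ is continuous in $L^2$ and $b\to\infty$. In the second case we integrate from $t_0$. The same argument applies to $-v$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\cX$ be admissible. Every solution on $(t_0,\infty)$ takes values in $\cX$. If solutions $u_n$ converge to $u$ in $L^2$, locally uniformly on $(t_0,\infty)$, then $u_n(t)\to u(t)$ in $\cX$ for all $t>t_0$. For $t_0=-1$, one integrable random variable bounds $\sup_{[0,1]}\|u\|_\cX$ for all solutions.
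\end{lemma}

\begin{proof}
Fix $t_0<t_1<T$ and $0<\gamma<1-2\beta$. Let $R$ denote deterministic multiples of the random variable in \eqref{Rgamma}, taken on a large enough interval. We apply Lemma~\ref{lem:level} with $\eps=1$ and $Y=Y_I$. For all $\tau$ below a deterministic threshold, and all $I$ of length $\tau$ that meet $[t_1,T]$, it gives
\begin{equation}\label{top}
\sup_I\|(|u|-K_0k_\tau)_+\|_2^2+\int_I\|(|u|-K_0k_\tau)_+\|_q^q\dd t\le R\tau^{1-\gamma}.
\end{equation}
Since $\tau k_\tau^{-2}=k_\tau^{-q}$, the set $\{|u(t)|>2K_0k_\tau\}$ has measure at most $R\tau^{-\gamma}k_\tau^{-q}$. Summing over the dyadic levels, we get
\begin{equation}\label{bottom}
\|\min(|u(t)|,K_0k_\tau)\|_q^q\le R\tau^{-\gamma},\qquad t\in[t_1,T].
\end{equation}

Let $t_1\le s<t\le T$ with $t-s$ small. Choose $I\ni t$ with $t-s\le\tau=|I|<2(t-s)$, so that $[s,t]\subset I^*$. Let $u^\flat$ be the truncation of $u(s)$ at $\pm K_0k_\tau$, and put $h=U(\cdot,s)u^\flat$. By \eqref{top} and \eqref{bottom},
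\[
\|u(s)-u^\flat\|_2^2+\int_s^t(\|u\|_q^q+\|h\|_q^q)\dd r\le R\tau^{1-\gamma}.
\]
The function $w=u-Y_I-h$ solves $\partial_tw=Aw+(A-\Delta)Y_I+f+F(u)+|Y_I|^{\rho-1}Y_I$. Testing with $w$ gives
\[
\|w(t)\|_2^2\le\|w(s)\|_2^2+C\cN(Y_I)+C\int_s^t(1+\|u\|_q^q+\|h\|_q^q)\dd r\le R\tau^{1-\gamma}.
\]
We conclude that
\begin{equation}\label{free}
\|u(t)-U(t,s)u(s)\|_2^2\le R(t-s)^{1-\gamma}.
\end{equation}
For $t\in(t_1,T]$ put $s_j=t-2^{-j}$ and take $j_0$ large. By \eqref{free}, the following identity holds in $L^2$:
\[
u(t)=U(t,s_{j_0})u(s_{j_0})+\sum_{j\ge j_0}U(t,s_{j+1})\big[u(s_{j+1})-U(s_{j+1},s_j)u(s_j)\big].
\]
The $j$-th term has $\cX$-norm at most $R^{1/2}2^{-j(1-\gamma-2\beta)/2}$, uniformly over all solutions. The first term is controlled by \eqref{universal}. This gives the bounds in $\cX$, and dominated convergence gives the convergence in $\cX$.
\end{proof}

\subsection{The attractor for arbitrary polynomial growth}

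Let $\phi(t,\omega,u_0)$ be the set of values $u(t)$ of all solutions with $u(0)=u_0$. By concatenation, $\phi$ is a set-valued cocycle.

\begin{theorem}\label{thm:attr}
Assume {\rm(\textbf E), (\textbf{F1}), (\textbf{F2})} with any $\rho>1$ and $N\ge1$, and let $\cX$ be admissible. Then
\[
\cA(\omega)=\{u(0):u\text{ is an entire solution for }\omega\}
\]
is a non-empty, tempered, compact random set in $\cX$. It satisfies $\phi(t,\omega,\cA(\omega))=\cA(\theta_t\omega)$ for $t\ge0$, and
\[
\lim_{t\to\infty}\ \sup\big\{\operatorname{dist}_\cX(v,\cA(\omega)):v\in\phi(t,\theta_{-t}\omega,L^2)\big\}=0 .
\]
\end{theorem}

\begin{proof}
Let $u_n$ be any solutions on $[-t_n,\infty)$, with $t_n\to\infty$. By Lemma~\ref{lem:energy} and a diagonal argument, a subsequence converges in $C(\R;L^2)$, with the locally uniform topology, to an entire solution $u$. By Lemma~\ref{lem:reg}, $u_n(0)\to u(0)$ in $\cX$ along this subsequence. Hence $\cA(\omega)$ is non-empty, compact and attracting. Invariance follows by shifting and concatenating solutions. Temperedness follows from the last statement of Lemma~\ref{lem:reg}.

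For a closed ball $B$ of $\cX$, consider the pairs $(\omega,u)\in\Omega\times C(\R;L^2)$ such that $u$ is an entire solution with $u(0)\in B$. They form a Borel set, since $B$ is Borel in $L^2$ and countably many test functions suffice. Its $\omega$-sections are compact. A Borel set with compact sections has a Borel projection \cite[Theorem 18.18]{Kechris}. Thus $\{\omega:\cA(\omega)\cap B\neq\emptyset\}$ is measurable.
\end{proof}

\subsection{Uniqueness and finite dimension up to the Sobolev exponent}

At the endpoint of \eqref{S}, our estimates do not place $u(t)$ in $L^q$ at every time. We therefore enlarge $L^q$ slightly. Put
\[
y_\tau(u)=\tau^{-1/2}\|(|u|-k_\tau)_+\|_2,\qquad
X_*=\Big\{u\in L^2:\sum_{\tau\ge2^{-n}}\log(1+y_\tau(u))=o(n)\Big\}.
\]
This is a Borel subset of $L^2$. It contains $L^q$, because $y_\tau(u)^2\le\int_{\{|u|>k_\tau\}}|u|^q\dd x$.

\begin{lemma}\label{lem:star}
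Assume \eqref{S}. There are deterministic constants $K,C$, independent of $\eps$, such that every solution on $[t_0,\infty)$ satisfies
\begin{equation}\label{crit}
\|(|u(t)|-Kk_\tau)_+\|_2^2\le C\tau(x_I^2+x_I^q),\qquad t\in I\cap[t_0,\infty),\quad|I|=\tau\le\tau(\eps).
\end{equation}
Here $x_I=\eps+\zeta_I+y_I$, with $y_I=y_\tau(u(t_0))$ if $t_0$ is an interior point of $I^*$ and $y_I=0$ otherwise. Moreover, $u(t)\in X_*$ for every $t>t_0$.
\end{lemma}

\begin{proof}
Split $Z_I=Z'+Z''$ according to whether $\lambda_i\le1/\tau$ or $\lambda_i>1/\tau$. Then $\|Z'\|_q\le C\|\nabla Z'\|_2\le C\zeta_I$ and $\|Z''\|_2^2\le\tau\zeta_I^2$. Hence
\[
\|(|Z_I|-k_\tau)_+\|_2^2\le2k_\tau^{2-q}\|Z'\|_q^q+2\|Z''\|_2^2\le C\tau(\zeta_I^2+\zeta_I^q)\quad\text{on }I^* .
\]
Lemma~\ref{lem:level} with $Y=Z_I$ now gives \eqref{crit} for any $K\ge K_0+1$. We take $K=2^{m/(\rho-1)}$ with $m\in\mathbb N$, so that $Kk_\tau=k_{2^{-m}\tau}$. For $t>t_0$ and all short $I\ni t$, \eqref{crit} yields
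\[
\log\big(1+y_{2^{-m}|I|}(u(t))\big)\le C(\eps+\zeta_I).
\]
Since $\eps$ is arbitrary, the last part of Lemma~\ref{lem:gauss} shows that $u(t)\in X_*$.
\end{proof}

\begin{proposition}\label{prop:unique}
Assume \eqref{S}. Almost surely, for all $t_0\in\R$ and $u_0\in X_*$, there is exactly one solution on $[t_0,\infty)$ with $u(t_0)=u_0$. Furthermore, there is $R\in L^{N+3}(\Omega)$, $R\ge1$, such that the difference $w$ of any two solutions on $[-1,\infty)$ satisfies
\begin{equation}\label{lip}
\|w(1)\|_2\le R\,[w(0)]_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u_1,u_2$ be the two solutions, $w=u_1-u_2$ and $m=\max(|u_1|,|u_2|)$. Put $s=t_0$ for the first assertion and $s=0$ for the second. Define
\[
S_I=\{(t,x)\in I\times D:t\ge s,\ m(t,x)>2Kk_{|I|}\},\qquad V=\frac L{\tau_0}+L\sum_{|I|\le\tau_0}|I|^{-1}\one_{S_I}.
\]
By (\textbf{F1}), we have $|F(u_1)-F(u_2)|\le V|w|$ for $t\ge s$ if $L$ is large. By \eqref{crit} and the identity $\tau k_\tau^{-2}=\tau^{\nu/2}$, the sections of $S_I$ have measure at most $L|I|^{\nu/2}(x_I^2+x_I^q)$ when $|I|\le\tau(\eps)$. In both statements $L$ can be chosen independently of $\eps$ and $\tau_0$. With this $L$ and $p=\max(q,N+3)$, take $\eps$ from Proposition~\ref{prop:series}. Then fix $\tau_0\le\tau(\eps)$ with $\eta(\tau_0)\le\eps$.

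For the second assertion we may take $y_I=0$ and $B=1$. For the first, at most two intervals of each length have $y_I\ne0$, and $1+y/\eps\le(1+y)^{1/\eps}$. So $u_0\in X_*$ implies \eqref{ycond} for some finite $B$.

Let $h=|U(\cdot,s)w(s)|$. Duhamel's formula gives $|w|\le h+G_s(V|w|)$. By iteration,
\[
|w|\le\sum_{j<n}(G_sV)^jh+(G_sV)^n|w| .
\]
Since $V\le C(1+m^{\rho-1})$, the function $V|w|$ belongs to $L^{q'}((s,s+1)\times D)$. We apply \eqref{series} with initial time $r$ and $\varphi=V(r)|w(r)|$, and use Tonelli's theorem:
\[
\int_s^{s+1}\Big\|\sum_{n\ge1}(G_sV)^n|w|(t)\Big\|_2\dd t\le CB\int_s^{s+1}\|V(r)w(r)\|_{q'}\int_r^{r+1}\Gamma(t,r)\dd t\dd r .
\]
By \eqref{Gamma}, the inner integral belongs to $L^q_{\rm loc}(\R)$ outside a null set that does not depend on $s,u_1,u_2$. The right-hand side is then finite, and so $(G_sV)^n|w|\to0$ almost everywhere. Thus $|w|\le\sum_{n\ge0}(G_sV)^nh$ a.e.\ on $(s,s+1)\times D$. Inserting this into Duhamel's inequality gives the same bound at every time $t\in(s,s+1]$.

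If $w(s)=0$, then $h=0$ and $w$ vanishes on $[s,s+1]$. By Lemma~\ref{lem:star} we can repeat the argument from $s+1$. Finally, \eqref{series} gives \eqref{lip} with $R=C\Gamma(1,0)$.
\end{proof}

\begin{theorem}\label{thm:rds}
Assume {\rm(\textbf E), (\textbf{F1}), (\textbf{F2})}, and let $\cX$ be admissible.
\begin{itemize}
\item[i)] If \eqref{S} holds, then $\phi$ is a single-valued continuous RDS on $\cX\cap X_*$, with the metric of $\cX$. If \eqref{S} is strict, this applies to the whole space $L^{\rho+1}$ and, in the setting of \cite{BSST}, to $X_\alpha$ for all $\frac{N(\rho-1)}{4(\rho+1)}\le\alpha<\frac12$.
\item[ii)] If {\rm(\textbf{F3})} holds, then $\phi$ is a single-valued continuous RDS on $\cX$ for every $\rho>1$.
\end{itemize}
In both cases $\cA$ is the unique random attractor of $\phi$. Its fractal dimension in $L^2$ is almost surely bounded by a deterministic constant.
\end{theorem}

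\begin{proof}
\emph{The random dynamical system.} In case i), uniqueness and invariance of the phase space follow from Proposition~\ref{prop:unique} and Lemmas~\ref{lem:reg} and~\ref{lem:star}. The particular spaces listed are admissible and contained in $L^q\subset X_*$.

In case ii), let $w$ be the difference of two solutions. If $w(s)\in L^q$, apply \eqref{chain} and Gronwall's lemma to $\pm w-e^{l(t-s)}U(t,s)|w(s)|$. This gives
\begin{equation}\label{kato}
|w(t)|\le e^{l(t-s)}U(t,s)|w(s)|.
\end{equation}
Such times $s$ are dense, so \eqref{kato} holds for all $s$. Uniqueness follows.

In either case, uniqueness and Lemmas~\ref{lem:energy} and~\ref{lem:reg} imply continuous dependence on $u_0$. The map $(\omega,u_0)\mapsto u\in C([0,\infty);L^2)$ has a Borel graph and is therefore Borel. The Borel sets of $\cX$ are Borel in $L^2$, so $\phi$ is jointly measurable. By Theorem~\ref{thm:attr}, $\cA$ is a random attractor. It contains every invariant set, and, being tempered and invariant, it is contained in every random attractor.

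\emph{The dimension.} We use the classical squeezing method; see \cite{Deb} for its random version. We claim that there is $M\in L^1(\Omega)$ such that $\phi(1,\omega,\cdot)$ maps each subset of $\cA(\omega)$ of diameter at most $r$ onto a union of at most $e^{M(\omega)}$ sets of diameter at most $r/2$. By \eqref{nash}, $U(s+d,s)$ has Hilbert-Schmidt norm at most $Cd^{-N/4}$. So at most $C\sigma^{-2}d^{-N/2}$ of its singular values exceed $\sigma$. Let $w$ be the difference of two entire solutions.

In case i), we have $[\varphi]_0\le d^{1/2}\|\varphi\|_2+\|U(d,0)\varphi\|_2$. Take $d^{1/2}=\sigma=1/(16R)$. Then \eqref{lip} gives an orthogonal projection $P$, independent of $w$ and of rank at most $CR^{N+2}$, such that
\[
\|w(1)\|_2\le\tfrac18\|w(0)\|_2+R\|Pw(0)\|_2 .
\]
Divide the given set into $(CR)^{\operatorname{rank}P}$ pieces whose projections have diameter at most $r/(4R)$. This proves the claim with $M=CR^{N+3}$.

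In case ii), \eqref{kato} gives $\|w(t)\|_\infty\le C\|w(0)\|_2$ on $[\frac12,1]$. For $d\le\frac12$ put $z=w(1)-U(1,1-d)w(1-d)$. Then $\|z\|_\infty\le C\|w(0)\|_2$. Duhamel's formula, (\textbf{F1}), H\"older's inequality and \eqref{universal} give $\|z\|_1\le Rd^{2/q}\|w(0)\|_2$, where $R\ge1$ has moments of all orders. Choose $d=cR^{-q/2}$ so that $\|z\|_2\le\frac1{16}\|w(0)\|_2$, and take $\sigma=e^{-l}/16$. We obtain a projection $P$ of rank at most $Cd^{-N/2}$ with
\[
\|(1-P)w(1)\|_2\le\tfrac18\|w(0)\|_2,\qquad\|Pw(1)\|_2\le e^l\|w(0)\|_2 .
\]
The claim follows with $M=Cd^{-N/2}$.

By invariance, $\cA(\omega)$ is covered by $\exp\sum_{j=1}^nM(\theta_{-j}\omega)$ sets of diameter at most $2^{-n}\operatorname{diam}\cA(\theta_{-n}\omega)$. Temperedness and the ergodic theorem bound its fractal dimension by $\E M/\log2$.
\end{proof}

\subsection{Non-uniqueness above the Sobolev exponent}

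We now show that \eqref{S} cannot be weakened. The idea is that rapidly oscillating noise acts through an asymmetric drift as a positive source. We choose this source so that it sustains a profile which is constant on a sequence of annuli shrinking to the origin. The drift has a small bump just above each of these constant values. Once the solution reaches the bump on one annulus, it is pushed into the bump on the next larger annulus. This cascade may or may not start from the origin. Notation introduced below is local to this subsection.

\begin{theorem}\label{thm:non}
Let $N\ge3$ and $\rho>\frac{N+2}{N-2}$. Let $D$ be the unit ball, $\mathcal E=\mathrm{Id}$ and $f=u_0=0$. There are a trace-class covariance $Q$ and a function $F\in C^1(\R)$ with
\[
|F'(u)|\le C|u|^{\rho-1},\qquad F(u)u\le-\tfrac12|u|^{\rho+1},
\]
for which \eqref{eq} has two solutions $u^-\le u^+$ with the following properties. Both are adapted to the completed filtration of $W$ and have paths in $C([0,1];H_0^1\cap L^{\rho+1})$. Almost surely, $u^-(t)\ne u^+(t)$ for all sufficiently small $t>0$.
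\end{theorem}

\begin{proof}
Put $a=2/(\rho-1)$, so that $a\rho=a+2$. The assumption on $\rho$ says that $\delta:=(N-2-2a)/4>0$. Let
\[
D_j=\{2^{-j-1}<|x|<2^{-j}\},\qquad P=\{0.6\le|x|\le0.9\}.
\]
A function $h$ has \emph{degree} $-m$ if $h(t/4,x/2)=2^mh(t,x)$ for $x\ne0$.

\emph{Step 1: profiles.} Choose a smooth positive function $\varphi(x)$ of degree $-a$ that equals a constant $c_P$ on $P$. After multiplying it by a large constant, we have
\[
g:=-\Delta\varphi+\varphi^\rho>0 .
\]
Fix $M$ with $\rho(2\varphi)^{\rho-1}\le M|x|^{-2}$. Let $\vartheta_0$ be a smooth function that is positive exactly on $(\frac12,2)$ and has $\frac34$ as its only critical point. For large $n$ and $C$, the function $\psi_0=C\vartheta_0(|x|)_+^n$ is of class $C^2$ and satisfies
\[
-\Delta\psi_0+M|x|^{-2}\psi_0\le0\ \text{ outside }P,\qquad\psi_0\ge4c_P\ \text{ on }2P .
\]
Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. For $T\ge4$ define
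\[
\psi(t,x)=\sum_{j\in\mathbb Z}2^{ja}\vartheta(4^jt/T)\psi_0(2^jx),\qquad\cO=\bigcup_{j\in\mathbb Z}(4^{-j}T,\infty)\times2^{-j}P .
\]
At most two terms are non-zero at any point. On the $j$-th piece of $\cO$, the time factor of the $(j+1)$-th term equals $1$. Hence, with $L$ independent of $T$,
\begin{equation}\label{psi}
\begin{gathered}
0\le\psi\le L\varphi,\qquad\psi\ge4\varphi\text{ on }\cO,\qquad\psi=0\text{ for }t\le|x|^2,\\
-\Delta\psi+M|x|^{-2}\psi\le L\varphi^\rho\one_\cO,\qquad|\partial_t\psi|\le LT^{-1}|x|^{-a-2}.
\end{gathered}
\end{equation}
Finally, let $\Theta=C(|x|^2+t)^{-a/2}$, with $C$ so large that $\Theta\ge2\varphi$ for $t\le|x|^2$. Since $a<N-\frac52$, direct computation gives $(\partial_t-\Delta)\Theta\ge0$.

\emph{Step 2: the drift.} Let $F_*(u)=-u^\rho$ for $u\ge0$ and $F_*(u)=2|u|^\rho$ for $u<0$. For small $\eps\le1/(2L)$ choose a function $b$, smooth on $(0,\infty)$, such that
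\begin{itemize}
\item $b(2^au)=2^{a\rho}b(u)$ and $0\le b(u)\le\eps Lu_+^\rho$;
\item $b(u)=\eps Lu^\rho$ for $1+2\eps\le u/c_P\le1+L\eps$;
\item $b(u)=0$ unless $1+\eps<2^{-ja}u/c_P<1+(L+1)\eps$ for some $j\in\mathbb Z$.
\end{itemize}
Then $F=F_*+b$ has the properties stated in the theorem.

Let $\xi$ be a standard normal variable. Put $\bar F(\sigma,v)=\E F(v+\sigma\xi)$ and $c_0=\E F_*(\xi)>0$. The support of $b$ has logarithmic length $O(\eps)$ in each period, so $\E b(\sigma\xi)\le C\eps^2\sigma^\rho$. The bound on $F'$ and Young's inequality then give
\begin{equation}\label{Fbar}
|\bar F(\sigma,v)-F(v)-c_0\sigma^\rho|\le C\eps^2\sigma^\rho+C_\eps|v|^\rho\one_{\{\sigma>0\}},\qquad\sigma\ge0,\ v\in\R,
\end{equation}
where $C$ does not depend on $\eps$. Let $B_\eps$ be the set where $1<2^{-ja}\varphi/c_P<1+(L+1)\eps$ for some $j$. Then $|B_\eps\cap D_0|\to0$ as $\eps\to0$, and
\begin{equation}\label{bump}
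b(v)\le\eps L(2\varphi)^\rho\one_{B_\eps}\qquad\text{for }\varphi\le v\le(1+\eps)\varphi .
\end{equation}

\emph{Step 3: barriers for the averaged equation.} Let $\cG=(-\Delta)^{-1}$ be the Newtonian potential on $\R^N$. Since $0<a<N-2$, it maps functions of degree $-a-2$ to functions of degree $-a$. On such functions it is compact from $L^N(D_0)$ to $C(\overline{D_0})$, by interior elliptic estimates.

There are smooth functions $\sigma\ge0$ of degree $-a$, vanishing near $\partial D_0$, for which both $|\{\sigma>0\}\cap D_0|$ and $\sup_{D_0}|\cG(c_0\sigma^\rho-g)|$ are arbitrarily small. Indeed, on $D_0$ take
\[
\sigma(x)=(g(x)/c_0)^{1/\rho}\chi(x)\pi(nx_1).
\]
Here $\chi\in C_c^\infty(D_0;[0,1])$ equals $1$ outside a set of small measure. The function $\pi\ge0$ is smooth and $1$-periodic, has small support in each period, and satisfies $\int_0^1\pi^\rho=1$. As $n\to\infty$ we have $c_0\sigma^\rho\rightharpoonup g\chi^\rho$ in $L^N(D_0)$, and compactness gives the claim.

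For $|v|\le2\varphi+\Theta$, the sum of the right-hand sides of \eqref{Fbar} and \eqref{bump} is at most
\[
e:=C(\eps\varphi^\rho\one_{B_\eps}+\eps^2\sigma^\rho)+C_\eps\varphi^\rho\one_{\{\sigma>0\}} .
\]
Fix $c_1>0$ with $2c_1|x|^{-a}\le\varphi$. Note that $\sup_{D_0}\cG(\eps\varphi^\rho\one_{B_\eps}+\eps^2g/c_0)=o(\eps)$. We can therefore choose first $\eps$ and then $\sigma$ so that
\[
h_\pm:=\cG(c_0\sigma^\rho-g\pm e)\pm\eps c_1|x|^{-a}\qquad\text{satisfy}\qquad0\le\pm h_\pm\le\eps\varphi .
\]
Define two functions of degree $-a$ by
\[
v_+=\varphi+h_+,\qquad v_-=\varphi+h_-+\eps\psi-\Theta .
\]
On $\cO$ we have $t>T|x|^2$, so $\Theta\le\eps\varphi$ there if $T$ is large. Then $(1+2\eps)\varphi\le v_-\le(1+L\eps)\varphi$ on $\cO$, whence $b(v_-)\ge\eps L\varphi^\rho\one_\cO$. As $F_*$ is decreasing, we also have $F_*(v_-)\ge-\varphi^\rho-\eps M|x|^{-2}\psi$ and $F_*(v_+)\le-\varphi^\rho$. By \eqref{psi}, \eqref{Fbar} and \eqref{bump},
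\[
\bar F(\sigma,v_+)\le-\varphi^\rho+c_0\sigma^\rho+e,\qquad\bar F(\sigma,v_-)\ge-\varphi^\rho-\eps\Delta\psi+c_0\sigma^\rho-e .
\]
On the other hand, with $2c_2=\eps c_1a(N-2-a)$,
\[
-\Delta(\varphi+h_\pm)=-\varphi^\rho+c_0\sigma^\rho\pm e\pm2c_2|x|^{-a-2}.
\]
Increasing $T$ to absorb $\eps\partial_t\psi$, we arrive at
\begin{equation}\label{barrier}
\begin{gathered}
\pm\big[(\partial_t-\Delta)v_\pm-\bar F(\sigma,v_\pm)\big]\ge c_2|x|^{-a-2},\\
\pm v_\pm\ge\varphi\ \text{ for }t\le|x|^2,\qquad v_--v_+\ge\eps\varphi\ \text{ on }\cO .
\end{gathered}
\end{equation}
We have $|v_\pm|+|x||\nabla v_\pm|\le C|x|^{-a}$ and $aq=2a+2<N$. Thus $v_\pm$ are bounded in $H^1(D)\cap L^q$, and the differential inequalities hold in distributions across the origin.

\emph{Step 4: the noise.} Let $\Lambda_j=2^{(1+\delta)j}$ for $j\ge0$. Let $\beta_j$ be independent complex Brownian motions with standard real and imaginary parts, and let
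\[
\mathrm d\xi_j=-\Lambda_j^2\xi_j\dd t+\sqrt2\Lambda_j\dd\beta_j,\qquad\xi_j(0)=0 .
\]
On $D_j$ define
\[
W=\sqrt2\Lambda_j\sigma\operatorname{Re}(e^{i\Lambda_jx_1}\beta_j),\qquad Z=\sigma\operatorname{Re}(e^{i\Lambda_jx_1}\xi_j),\qquad R=(\Delta+\Lambda_j^2)Z .
\]
The covariance of $W$ has trace $C\sum_j\Lambda_j^22^{(2a-N)j}=C\sum_j2^{-2\delta j}<\infty$. Since $\partial_t(Z-W)=\Delta Z-R$, equation \eqref{eq} becomes
\begin{equation}\label{shifted}
(\partial_t-\Delta)(u-Z)=F(u)+R .
\end{equation}
Dividing $[0,1]$ into intervals of length about $\Lambda_j^{-2}$ gives $\|\sup_{[0,1]}|\xi_j|\|_{L^p(\Omega)}\le C_p\Lambda_j^{2/p}$. Put $m=a+2+\frac32\delta<\frac{N+2}2$. Almost surely, for every $\gamma>0$,
\begin{equation}\label{Zbound}
|Z|\le C_\gamma(\omega)|x|^{-a-\gamma},\qquad|R|+|x|^{-1}|\nabla Z|\le C(\omega)|x|^{-m}\qquad\text{on }[0,1]\times D .
\end{equation}

\emph{Step 5: the averaging error.} Let $v$ be $v_+$ or $v_-$. Using the heat semigroup on $\R^N$, define
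\[
w_j(t)=\int_0^te^{(t-s)\Delta}\one_{D_j}\big[F(v+Z)-\bar F(\sigma,v)+R\big](s)\dd s .
\]
Put $\lambda=2^{\delta j}$ and $\tilde w(t,x)=2^{-ja}w_j(4^{-j}t,2^{-j}x)$. We claim that, for all large $p$,
\begin{equation}\label{corr}
\Big\|\sup_{t\le4^j,\ x\in\R^N}(1+|x|)^a|\tilde w(t,x)|\Big\|_{L^p(\Omega)}\le C_p\lambda^{-1}\Lambda_j^{2/p}.
\end{equation}
The scaling leaves $F$, $\sigma$ and $v$ unchanged. After it, the source is supported in $D_0$, where $Z=\sigma\operatorname{Re}(e^{i\lambda x_1}\tilde\xi)$ with $\tilde\xi(t)=\xi_j(4^{-j}t)$. Let $H_s(x)=(1+|x|+\sqrt s)^{-N}$. The heat kernel $\mathsf p_s$ satisfies
\begin{equation}\label{heat}
\|\nabla^n\mathsf p_s(x-\cdot)\|_{L^1(D)}\le C_ns^{-n/2}H_s(x).
\end{equation}
We split the source into three parts.

The first is $R=\operatorname{Re}[\tilde\xi e^{i\lambda x_1}(\Delta\sigma+2i\lambda\partial_1\sigma)]$. We use \eqref{heat} directly for $s\le\lambda^{-2}$, and after three integrations by parts in $x_1$ for $s>\lambda^{-2}$. The contribution to $|\tilde w|$ is at most
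\[
C\sup|\tilde\xi|\Big(\lambda\int_0^{\lambda^{-2}}H_s\dd s+\lambda^{-2}\int_{\lambda^{-2}}^\infty(1+s^{-3/2})H_s\dd s\Big)\le C\lambda^{-1}(1+|x|)^{2-N}\sup|\tilde\xi| .
\]
The second is $\E F(v+Z)-\bar F(\sigma,v)$. Since $Z$ has variance $\sigma^2(1-e^{-2\lambda^2t})$, this is $O(e^{-2\lambda^2t})$. It contributes at most $C\lambda^{-2}(1+|x|)^{-N}$.

The third is $F(v+Z)-\E F(v+Z)$. Let $X$ be its integral against a deterministic kernel $k(s,y)$. A Cameron-Martin perturbation of norm one changes $\tilde\xi$ by at most $\sqrt2/\lambda$ in $L^2(0,\infty)$. So the Malliavin derivative of $X$ satisfies
\[
|\mathrm DX|^2\le C\lambda^{-2}\int\|k(s)\|_{L^1(D)}^2(1+|\tilde\xi(s)|)^{2\rho-2}\dd s .
\]
The Gaussian Poincar\'e inequality $\|X-\E X\|_{L^p}\le C_p\||\mathrm DX|\|_{L^p}$, see \cite{Pisier}, gives
\[
\|X\|_{L^p(\Omega)}\le C_p\lambda^{-1}\Big(\int\|k(s)\|^2_{L^1(D)}\dd s\Big)^{1/2}.
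\]
By \eqref{heat}, the third contribution to $\tilde w(t,x)$ therefore has $L^p(\Omega)$-norm at most $C_p\lambda^{-1}(1+|x|)^{1-N}$. Its increment between two points of a unit space-time cube at distance $d$ has norm at most $C_p\lambda^{-1}d^{1/4}$, by \eqref{heat} with $n\le2$. Taking the geometric mean, the increment has norm at most $C_p\lambda^{-1}(1+|x|)^{(1-N)/2}d^{1/8}$. Apply Kolmogorov's continuity theorem on each unit cube and sum the $p$-th moments. Since $\frac{N-1}2-a>\frac12$, the spatial sum converges for large $p$. The sum in time contributes a factor $4^j\le\Lambda_j^2$. This proves \eqref{corr}.

Let $\delta'=\min(a,\delta/4)$. By \eqref{corr} and the Borel-Cantelli lemma, almost surely for $t\le1$,
\[
|w_j(t,x)|\le C(\omega)2^{-\delta j/2}2^{ja}(1+2^j|x|)^{-a}\le C(\omega)2^{-\delta j/4}|x|^{-a+\delta'}.
\]
Each $w_j(t)$ tends to zero uniformly as $t\to0$. Hence the sum $w_\pm=\sum_jw_j$ associated with $v_\pm$ satisfies
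\begin{equation}\label{small}
\sup_{x\in D}|x|^{a-\delta'}|w_\pm(t,x)|\to0\qquad\text{as }t\to0 .
\end{equation}
Its source is bounded by $C(\omega)|x|^{-m}\one_D\in L^{2N/(N+2)}(\R^N)$. So $w_\pm\in C([0,1];L^2)\cap L^2(0,1;H^1)$.

\emph{Step 6: the two solutions.} Put $\overline u=v_++Z+w_+$ and $\underline u=v_-+Z+w_-$. Use \eqref{small}, and \eqref{Zbound} with $\gamma(\rho-1)\le\delta'$. They give a time $t_*(\omega)\in(0,\frac12)$ such that, on $[0,t_*]\times D$,
\[
|F(v_\pm+Z+w_\pm)-F(v_\pm+Z)|\le c_2|x|^{-a-2},\qquad|w_\pm|\le\eps\varphi/3 .
\]
By \eqref{barrier}, $\overline u$ is a supersolution and $\underline u$ is a subsolution of \eqref{shifted} on $[0,t_*]$. Moreover, $\underline u<0<\overline u$ at $t=0$ and near $\partial D$, whereas
\begin{equation}\label{cross}
\underline u-\overline u\ge\eps\varphi/3\qquad\text{on }\cO\cap([0,t_*]\times D).
\end{equation}

Define
\[
F_n^+(u)=\sup_{v\ge u}\big(F(v)-n(v-u)\big),\qquad F_n^-(u)=\inf_{v\le u}\big(F(v)+n(u-v)\big).
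\]
These functions are continuous, satisfy (\textbf{F3}) with $l=n$, and lie between the decreasing functions $F_*$ and $F_*+\frac12u_+^\rho$. Also $F_n^+\downarrow F$ and $F_n^-\uparrow F$ locally uniformly. By \eqref{chain} and Gronwall's lemma, the equations with drifts $F_n^\pm$ obey the comparison principle. Their solutions $u_n^\pm$ with zero initial value are therefore unique, hence adapted, and monotone in $n$. They satisfy $u_n^-\le u_n^+$, and on $[0,t_*]$ also $u_n^+\ge\underline u$ and $u_n^-\le\overline u$. By Lemma~\ref{lem:energy} and the comment after it, they converge to adapted solutions $u^-\le u^+$ of \eqref{eq}. For each $t>0$, the time section of $\cO$ meets $D$ in a set of positive measure. Thus \eqref{cross} gives $u^-(t)\ne u^+(t)$ for $0<t\le t_*$.

It remains to check the regularity. The function $|x|^{-m/\rho}$ is superharmonic and lies in $H^1(D)\cap L^q$, because $a<m/\rho<\frac{N-2}2$ and $mq/\rho<N$. By \eqref{Zbound}, for large $C(\omega)$ the functions $Z\pm C(\omega)|x|^{-m/\rho}$ are a supersolution and a subsolution on $[0,1]$ for all the drifts $F_n^\pm$. Hence $|u^\pm|\le C(\omega)|x|^{-m/\rho}$, and $u^\pm$ is continuous in $L^q$ by dominated convergence. The right-hand side of \eqref{shifted} is then bounded in $L^p$ for some $p>\frac{2N}{N+2}$. By the smoothing of the heat semigroup, $u^\pm-Z\in C([0,1];H_0^1)$. Finally, $Z\in C([0,1];H_0^1)$ by \eqref{Zbound}.
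\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} A.~Agresti, F.~Germ, M.~Veraar. An optimal local theory for reaction-diffusion equations driven by non-trace-class noise. arXiv:2606.07417.

\bibitem{AV} A.~Agresti, M.~Veraar. The critical variational setting for stochastic evolution equations. arXiv:2206.00230.

\bibitem{AP} P.~Auscher, P.~Portal. Stochastic and deterministic parabolic equations with bounded measurable coefficients in space and time: well-posedness and maximal regularity. arXiv:2310.06460.

\bibitem{BSST} A.~Blessing (Neam\c tu), T.~Seitz, S.~Sonner, B.~Q.~Tang. Pathwise mild solutions for superlinear stochastic evolution equations and their attractors. arXiv:2502.01209.

\bibitem{Bog} V.~I.~Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{CLV} T.~Caraballo, J.~A.~Langa, J.~Valero. Global attractors for multivalued random dynamical systems. \emph{Nonlinear Anal.} 48 (2002).

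\bibitem{CV} V.~V.~Chepyzhov, M.~I.~Vishik. \emph{Attractors for Equations of Mathematical Physics}. American Mathematical Society, 2002.

\bibitem{Daners} D.~Daners. Heat kernel estimates for operators with boundary conditions. \emph{Math. Nachr.} 217 (2000).

\bibitem{Deb} A.~Debussche. On the finite dimensionality of random attractors. \emph{Stochastic Anal. Appl.} 15 (1997).

\bibitem{Gess} B.~Gess. Random attractors for degenerate stochastic partial differential equations. \emph{J. Dynam. Differential Equations} 25 (2013). arXiv:1206.2329.

\bibitem{GLR} B.~Gess, W.~Liu, M.~R\"ockner. Random attractors for a class of stochastic partial differential equations driven by general additive noise. \emph{J. Differential Equations} 251 (2011). arXiv:1010.4641.

\bibitem{GLS} B.~Gess, W.~Liu, A.~Schenke. Random attractors for locally monotone stochastic partial differential equations. \emph{J. Differential Equations} 269 (2020).

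\bibitem{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KNS} C.~Kuehn, A.~Neam\c tu, S.~Sonner. Random attractors via pathwise mild solutions for stochastic parabolic evolution equations. \emph{J. Evol. Equ.} 21 (2021). arXiv:2006.02787.

\bibitem{Luongo} E.~Luongo. On the effect of randomization on supercritical heat equations. arXiv:2510.24268.

\bibitem{MW} A.~Moinat, H.~Weber. Local bounds for stochastic reaction diffusion equations. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{Pardoux} E.~Pardoux. \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}. Thesis, Universit\'e Paris-Sud, 1975.

\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{PV} M.~Pronk, M.~Veraar. A new approach to stochastic evolution equations with adapted drift. \emph{J. Differential Equations} 256 (2014).

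\bibitem{SZ} A.~Shirikyan, S.~Zelik. Exponential attractors for random dynamical systems and applications. arXiv:1208.3361.

\end{thebibliography}
\end{document}
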